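\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{defin}{Definition}[section]
\newtheorem{theo}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{oss}[defin]{Remark}
\newtheorem{ex}[defin]{Example}
\newenvironment{proof}{\noindent{\sc proof: }}{\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}

\title{A short proof of the structure theorem for\\ two-valued strategy-proof social choice functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Basile, Rao and Bhaskara Rao proved that a coalitionally strategy-proof social choice function with two values can be represented by a well ordered collection of extended committees. Indifference is allowed, and the sets of voters and of alternatives are arbitrary. We prove their theorem directly from the definition of strategy-proofness. Each committee is written down explicitly: it consists of the sets of voters that can force a given one of the two values. No transfinite induction, monotonicity theorem or result on strict preferences is needed.
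\end{abstract}

\section{Introduction}

This note gives a short proof of the representation theorem of Basile, Rao and Bhaskara Rao \cite[Theorem 5.2]{BRB}.\footnote{Numbering and descriptions of proofs refer to the arXiv texts of \cite{BRB} and \cite{BBR}.} The theorem concerns coalitionally strategy-proof social choice functions
$$\phi:\cP\to A$$
in the following setting:
\begin{itemize}
\item the set $V$ of voters and the set $A$ of alternatives may be finite or infinite;
\item $\cP$ consists of all profiles $P=(P_v)_{v\in V}$ of weak orders (complete and transitive relations) on $A$;
\item $\phi$ takes exactly two values, $a$ and $b$.
\end{itemize}
It says that $\phi$ can be computed by consulting a well ordered list of {\it extended committees}: the first one that reaches a decision is followed, and a default is used if none does. An extended committee is a pair $(\sigma,\cF)$. Here $\sigma$ prescribes to some voters preferences under which $a$ and $b$ are indifferent, and $\cF$ is a superset closed family of sets of the other voters.

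\bigskip
For $V$ finite and $A=\{a,b\}$, descriptions by committees are due to Larsson and Svensson \cite{LS} and to Lahiri and Pramanik \cite{LP}. The sequential description for $A=\{a,b\}$ and arbitrary $V$ is due to Basile et al.\ \cite{BRB2}. For finite $V$ and larger $A$, characterizations were given by Barber\`a et al.\ \cite{BBM} and by Hagiwara and Yamamura \cite{HY}. After \cite{BRB}, its authors showed that strategy-proofness amounts to a monotonicity property, and deduced a representation by upper sets of a partially ordered set \cite[Theorems 3.3 and 3.15]{BBR}. That argument is short, but it leads to a different formula and does not produce extended committees (see \cite[Remark 3.16]{BBR}).

Let us compare the proof below with the only earlier proof of the sequential formula that we know.

{\sc The original proof.} In \cite{BRB} the list is built by transfinite induction. At each stage one selects an undecided profile whose value is not the default, and freezes the preferences of its indifferent voters. Three cases are then distinguished. In the main one, a committee is supplied by the representation theorem for strict profiles, and its validity is extended to weak profiles. Finally, the process must be shown to stop.

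{\sc The present proof.} For every $\sigma$ at once, let $\cF_\sigma$ consist of the sets of voters that can force $a$ when $\sigma$ is held fixed. This family is superset closed for any function $\phi$. If the supporters of $a$ can force $a$, then $a$ is chosen, or else they would manipulate. If the voters who do not support $b$ cannot force $a$, then the supporters of $b$ have a reply that yields $b$, and $b$ is chosen for the same reason. So no pair $(\sigma,\cF_\sigma)$ ever decides wrongly. Every profile is decided by one of these pairs, and it only remains to list them.

\bigskip
The ingredients have precedents. Attaching a committee to every possible set of indifferent voters is an idea of \cite{LS}, also used in \cite{LP}. Freezing those voters' whole preferences, and looking for pairs that never decide wrongly, are ideas of \cite{BRB}. Forcing is $\alpha$-effectivity, and having a reply is $\beta$-effectivity, in the sense of Moulin and Peleg \cite{MP}. What this note adds is the observation that, if the committees of \cite{BRB} are defined by forcing and all of them are kept, both the induction and the preliminary theory become unnecessary. The only outside result used is the well-ordering theorem, which \cite{BRB} uses too.

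Sections 2 and 3 recall the definitions. Section 4 shows, for completeness, that the formula always gives strategy-proof functions; it is not used afterwards. The proof of the structure theorem consists of Proposition \ref{correct} in Section 5 and the three paragraphs that open the Appendix.

\section{Coalitional strategy-proofness}

Fix two distinct alternatives $a,b\in A$. For a profile $P$, let $D(a,P)$ be the set of voters who strictly prefer $a$ to $b$, let $D(b,P)$ be the set of those who strictly prefer $b$ to $a$, and let $I(P)$ be the set of the others. For $E\subseteq V$ we write $E^c=V\setminus E$, and $P_E$ is the restriction of $P$ to $E$. Square brackets denote the profile assembled from pieces whose domains partition $V$.

\begin{defin}
A nonempty set $D\subseteq V$ {\bf manipulates} the profile $P$ by means of the profile $Q$ if $P$ and $Q$ agree outside $D$ and every $v\in D$ strictly prefers $\phi(Q)$ to $\phi(P)$ according to $P_v$. The social choice function (scf) $\phi$ is {\bf coalitionally strategy-proof} (CSP) if this never happens.
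\end{defin}

For $\phi:\cP\to\{a,b\}$, being CSP means that, for all $y\in\{a,b\}$ and $P,Q\in\cP$,
\begin{equation}\label{NM}
\big[\,Q \mbox{ agrees with } P \mbox{ outside } D(y,P),\ \ \phi(Q)=y\,\big]\ \Longrightarrow\ \phi(P)=y.
\end{equation}
Indeed, if (\ref{NM}) fails, then $P\neq Q$, so $D(y,P)$ is nonempty, and it manipulates $P$ by means of $Q$. Conversely, if $D$ manipulates $P$ by means of $Q$ and $y=\phi(Q)$, then $D\subseteq D(y,P)$ and $\phi(P)\neq y$, so (\ref{NM}) fails.

\section{Extended committees and the index of a profile}

The notions of this section are those of \cite[Sections 2 and 3]{BRB}.

A {\bf partial $\{a,b\}$-indifference profile} is a family $\sigma=(\sigma_v)_{v\in I}$, with $I\subseteq V$, of weak orders on $A$ under each of which $a$ and $b$ are indifferent. The set of all these, including the empty profile, is denoted by $\cP(a\sim b)$.

An {\bf extended committee} is a pair $(\sigma,\cF)$, where $\sigma\in\cP(a\sim b)$ has domain $I$, and $\cF$ is a family of subsets of $I^c$ closed under taking supersets within $I^c$. The family may be empty, and it may contain $\emptyset$. Its {\bf dual}
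$$\cF^\circ=\{E\subseteq I^c:\ I^c\setminus E\notin\cF\}$$
is superset closed too. To treat both alternatives together, we write $\cF^a=\cF$ and $\cF^b=\cF^\circ$.

\begin{defin}
For $y\in\{a,b\}$, the class $\cP_y(\sigma,\cF)$ consists of the profiles $P$ such that
\begin{itemize}
\item[{\rm (C1)}] $D(y,P)\setminus I\in\cF^y$;
\item[{\rm (C2)}] $P_v=\sigma_v$ for every $v\in I\setminus D(y,P)$.
\end{itemize}
We say that $(\sigma,\cF)$ {\bf decides} $P$ if $P\in\cP_a(\sigma,\cF)\cup\cP_b(\sigma,\cF)$.
\end{defin}

The two classes are disjoint. For if $D(a,P)\setminus I$ is in $\cF$, so is its superset $I^c\setminus D(b,P)$, and this means that $D(b,P)\setminus I\notin\cF^\circ$.

\begin{defin}
A {\bf double collection} is a list $(\sigma^\lambda,\cF_\lambda)_{0\le\lambda<\beta}$ of extended committees, where $\beta\geq1$ is an ordinal. The {\bf index} $\lambda(P)$ of a profile $P$ is the least $\lambda$ such that $(\sigma^\lambda,\cF_\lambda)$ decides $P$. If there is none, we put $\lambda(P)=\infty$, regarded as larger than every ordinal.
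\end{defin}

\section{Strategy-proof functions from double collections}

\begin{defin}[{\cite[Definition 4.1]{BRB}}]
The {\bf $\psi$-type function} associated with a double collection and a default $x\in\{a,b\}$ is
$$
\psi(P)=\begin{cases}
y, & \mbox{if } \lambda(P)\neq\infty \mbox{ and } P\in\cP_y(\sigma^{\lambda(P)},\cF_{\lambda(P)}),\\
x, & \mbox{if } \lambda(P)=\infty.
\end{cases}
$$
\end{defin}

\begin{theo}[{\cite[Theorem 4.4]{BRB}}]\label{converse}
All $\psi$-type functions are CSP.
\end{theo}

\begin{proof}
We verify (\ref{NM}). Let $\{y,z\}=\{a,b\}$, and let $Q$ agree with $P$ outside $D(y,P)$. Then $D(y,Q)\subseteq D(y,P)$ and $D(z,P)\subseteq D(z,Q)$. For every extended committee we claim that
$$
{\rm (i)}\ \ Q\in\cP_y(\sigma,\cF)\Rightarrow P\in\cP_y(\sigma,\cF),\qquad
{\rm (ii)}\ \ P\in\cP_z(\sigma,\cF)\Rightarrow Q\in\cP_z(\sigma,\cF).
$$
In both, (C1) carries over by superset closedness. For (C2) in (i), a voter $v\in I\setminus D(y,P)$ is outside $D(y,Q)$, so $P_v=Q_v=\sigma_v$. For (C2) in (ii), a voter $v\in I\setminus D(z,Q)$ is outside $D(z,P)$, so $P_v=\sigma_v$. Hence $v\in I(P)$, and $Q_v=P_v=\sigma_v$.

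Suppose that $\psi(Q)=y$ and $\psi(P)=z$. The two indices cannot both be $\infty$. If $\lambda(Q)\le\lambda(P)$, then (i), applied at $\lambda(Q)$, gives $\psi(P)=y$. If $\lambda(P)<\lambda(Q)$, then (ii), applied at $\lambda(P)$, gives $\lambda(Q)\le\lambda(P)$. Both are contradictions.
\end{proof}

\section{Forcing and the structure theorem}

Fix a scf $\phi:\cP\to\{a,b\}$.

\begin{defin}\label{forcing}
Let $\sigma\in\cP(a\sim b)$ have domain $I$. A set $E\subseteq I^c$ {\bf forces $a$ with the profile $R$}, given $\sigma$, if
$$\phi(Q)=a\quad\mbox{for every profile $Q$ with } Q_I=\sigma \mbox{ and } Q_E=R_E.$$
We denote by $\cF_\sigma$ the family of the sets $E\subseteq I^c$ that force $a$ with some profile.
\end{defin}

If $E$ forces $a$ with $R$, so does every larger subset of $I^c$. Hence $(\sigma,\cF_\sigma)$ is an extended committee.

\begin{ex}
{\rm Take the scf of \cite[Example 2.4]{BRB}, where $V=\{v_1,v_2\}$ and $A=\{a,b,c\}$. A strict preference of $v_1$ between $a$ and $b$ is always followed, so the empty profile has the family $\{\{v_1\},V\}$. The rest of the rule, and the families of the three $\sigma$ with domain $\{v_1\}$, are as follows.
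$$
\begin{array}{l|l|l}
\sigma_{v_1} & \mbox{value of }\phi & \cF_\sigma\\ \hline
c\succ a\sim b & b & \emptyset\\
a\sim b\succ c & b \mbox{ if } v_2\in D(b,P), \mbox{ otherwise } a & \{\{v_2\}\}\\
a\sim b\sim c & a & \{\emptyset,\{v_2\}\}
\end{array}
$$}
\end{ex}

\begin{prop}\label{correct}
Let $\phi$ be CSP, $\sigma\in\cP(a\sim b)$ and $y\in\{a,b\}$. If $P\in\cP_y(\sigma,\cF_\sigma)$, then $\phi(P)=y$.
\end{prop}

\begin{proof}
Let $I$ be the domain of $\sigma$.

If $y=a$, then by (C1) the set $E=D(a,P)\setminus I$ forces $a$ with some $R$. So the profile $Q=[\sigma,R_E,P_{I^c\setminus E}]$ has $\phi(Q)=a$.

If $y=b$, then by (C1) the set $E=I^c\setminus D(b,P)$ is not in $\cF_\sigma$. In particular it does not force $a$ with $P$. So some profile $Q$ with $Q_I=\sigma$ and $Q_E=P_E$ has $\phi(Q)=b$.

In both cases $Q$ agrees with $P$ on $I^c\setminus D(y,P)$ by construction, and on $I\setminus D(y,P)$ by (C2). Since $\phi(Q)=y$, (\ref{NM}) gives $\phi(P)=y$.
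\end{proof}

We can now state the structure theorem.

\begin{theo}[{\cite[Theorem 5.2]{BRB}}]\label{main}
Let $\phi:\cP\to A$ be a CSP scf with range $\{a,b\}$, where $a\neq b$. Let $\pi$ be any profile with $I(\pi)=V$, and put $x=\phi(\pi)$. Then $\phi$ is the $\psi$-type function associated with $x$ and with a double collection $(\sigma^\lambda,\cF_\lambda)_{0\le\lambda<\beta}$ such that
\begin{itemize}
\item $\cF_0$ and $\cF_0^\circ$ are nonempty;
\item $\beta$ is finite when $V$ and $A$ are finite.
\end{itemize}
\end{theo}

\section{Appendix: proof of Theorem \ref{main}, and remarks}

\begin{proof}
Well order $\cP(a\sim b)$ as $(\sigma^\lambda)_{0\le\lambda<\beta}$, with the empty profile first, and put $\cF_\lambda=\cF_{\sigma^\lambda}$. If $V$ and $A$ are finite, so is $\beta$. Let $\psi$ be associated with this double collection and with $x$.

Given a profile $P$, take $I=I(P)$ and $\sigma=P_I$. For the pair $(\sigma,\cF_\sigma)$, condition (C2) holds for both values of $y$. The sets $D(a,P)$ and $D(b,P)$ are complementary in $I^c$, so, by the definition of the dual, either $D(a,P)\in\cF_\sigma$ or $D(b,P)\in\cF_\sigma^\circ$. Thus this pair decides $P$, and $\lambda(P)\neq\infty$. Proposition \ref{correct}, applied to $\sigma^{\lambda(P)}$, gives $\psi(P)=\phi(P)$.

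Finally, $V\in\cF_0$, because $V$ forces $a$ with any $R$ such that $\phi(R)=a$. Also $\emptyset\notin\cF_0$, because $\phi$ is not constantly $a$; that is, $V\in\cF_0^\circ$.
\end{proof}

The following remarks are not needed for the proof. They relate it to \cite{BRB} and \cite{BBR}.

\begin{oss}
{\rm The list above never uses the default, so it works for either value of $x$. The list built in \cite{BRB} instead leaves $\pi$ undecided. This is not part of the theorem, but it can be obtained here too. Let $y$ be the value other than $x$, and keep only the empty profile and the $\sigma=P_{I(P)}$ with $\phi(P)=y$. All decisions are still correct, and all profiles of value $y$ are still decided. So the shorter list, with default $x$, represents $\phi$.

For each $\sigma$ that is kept, $\cF_\sigma^y$ is nonempty: it contains $V$ if $\sigma$ is empty, and it contains $D(y,P)$ if $\sigma=P_{I(P)}$ with $\phi(P)=y$. Hence $I^c\in\cF_\sigma^y$, that is, $\emptyset\notin\cF^x_\sigma$. By (C1), $\pi\notin\cP_x(\sigma,\cF_\sigma)$, and by Proposition \ref{correct}, $\pi\notin\cP_y(\sigma,\cF_\sigma)$. Thus $\lambda(\pi)=\infty$.}
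\end{oss}

\begin{oss}
{\rm If an extended committee $(\sigma,\cF)$ never decides differently from $\phi$, then $\cF=\cF_\sigma$. Indeed, for $E\subseteq I^c$ choose $P$ with $P_I=\sigma$, $D(a,P)=E$ and $D(b,P)=I^c\setminus E$. Then $P\in\cP_a(\sigma,\cF)$ if $E\in\cF$, and $P\in\cP_b(\sigma,\cF)$ if not. So $E\in\cF$ exactly when $\phi(P)=a$, and the same holds for $\cF_\sigma$. In particular, Definition \ref{forcing} describes explicitly the families whose existence is asserted in \cite[Lemma 6.1]{BRB}.}
\end{oss}

\begin{oss}
{\rm It is noted in \cite[Remark 3.16]{BBR} that the representation of \cite{BRB} was obtained on the universal domain. The present proof also works on the {\it quasi-cartesian} domains of \cite{BBR}, those that contain $[P_E,Q_{E^c}]$ for all $E\subseteq V$ whenever they contain $P$ and $Q$. Let all profiles range over such a domain, let $x\in\{a,b\}$ be arbitrary, and list only the $\sigma\in\cP(a\sim b)$ that are restrictions of profiles of the domain. The only profile that the proof constructs is $[\sigma,R_E,P_{I^c\setminus E}]$, and it belongs to the domain. Together with Theorem \ref{converse}, this shows that on such a domain a scf with range $\{a,b\}$ is CSP if and only if it is the restriction of a $\psi$-type function.}
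\end{oss}

\end{document}
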